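\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{A Local and Quantitative $\Delta$-Theorem for $d$-Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Color the edges of a complete graph and choose, for each color, a maximal
set of vertices spanning no edge of that color. Gurvich's
$\Delta$-conjecture, recently proved by Liu and Tang, states that if the
graph is finite and has a rainbow triangle, then some such choice has empty
intersection. We strengthen this theorem in two ways. First, we prove it
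for vertex sets and color sets of any cardinality, and show that the chosen
sets can be prescribed freely away from any given rainbow triangle. Second,
we show that if $k\ge3$ colors occur on rainbow triangles of a finite graph,
then at least $2^{(k-13)/2}$ choices have empty intersection. For every $k$,
this bound is best possible up to an absolute constant factor.
\end{abstract}

\subjclass[2020]{Primary 05C15; Secondary 05C69, 05C35, 05C63}

\keywords{CIS graph, Gallai coloring, rainbow triangle,
$\Delta$-conjecture, multipartite tournament}

\maketitle

\section{Introduction}

All graphs in this paper are simple, ``maximal'' means inclusion-maximal, and
logarithms are to base $2$. Graphs may be infinite in
Sections~\ref{sec:restriction} and~\ref{sec:local}, where we use the axiom
of choice. From Section~\ref{sec:ladders} on they are finite.

A graph is \emph{CIS} if no maximal clique is disjoint from a maximal stable
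set. Andrade, Boros, and Gurvich \cite{ABG} survey this class, and Tao,
Yang, and Zang \cite{TYZ} showed that recognizing it is
$\mathsf{coNP}$-complete. Graphs that barely fail to be CIS are better
understood: Wu, Zang, and Zhang \cite{WZZ} proved that a finite graph has
exactly one such disjoint pair if and only if it has a unique split
partition.

We work with any number of colors. An \emph{edge-colored complete graph} is
a pair $\cG=(V;\varphi)$ with $\varphi:\binom V2\to C$, where $C$ is a set of
colors. It is a \emph{$d$-graph} if $C=[d]=\{1,\dots,d\}$. The edges of color
$i$ form the \emph{chromatic component} $G_i$ on $V$, and a stable set of
$G_i$ is called \emph{$i$-stable}. For $X\subseteq V$ put
\[
  N_i(X)=\{v\in V:\varphi(vx)=i\text{ for some }x\in X\setminus\{v\}\}.
\]
Note that $N_i(X)$ may meet $X$. We abbreviate $N_i(\{x\})$ to $N_i(x)$.

A \emph{selection} is a family $T=(T_i)_{i\in C}$ in which each $T_i$ is a
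maximal $i$-stable set. It is \emph{void} if $\bigcap_iT_i=\varnothing$. We
write $f(\cG)$ for the number of void selections, and $\cG$ is \emph{CIS}
if $f(\cG)=0$. A triangle is \emph{rainbow} if its edges have three
different colors, and $\cG$ is \emph{Gallai} if it has no rainbow triangle.
We identify a triangle with its vertex set.

The $\Delta$-conjecture of Gurvich \cite{Gur78} asserts that finite CIS
$d$-graphs are Gallai. It was open from 1978 until Liu and Tang proved it in
the following form.

\begin{theorem}[Liu and Tang \cite{LT}]\label{thm:LT}
A finite $d$-graph with a rainbow triangle has a void selection.
\end{theorem}

Gurvich and Naumova \cite{GN} have since applied this theorem to colored
circulants, but we know of no strengthening of it. The proof in \cite{LT} is
an induction on $|V|$ that moves to a new triangle at each step. It
therefore needs finiteness, and it does not relate the void selection to
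the original triangle. Our first result removes both limitations.

\begin{theorem}\label{thm:local}
Let $\cG$ be an edge-colored complete graph whose vertex set and color set
have arbitrary cardinality, and let $\Delta$ be a rainbow triangle of $\cG$.
For each color $i$, let $Z_i$ be an $i$-stable set disjoint from
$N_i(\Delta)$. Then there is a void selection $T$ such that
\begin{enumerate}
\item $Z_i\subseteq T_i$ for every color $i$;
\item $\Delta\subseteq T_i$ for every color $i$ not occurring on $\Delta$;
\item $|T_i\cap\Delta|=2$ for at least two of the three colors $i$ of
$\Delta$.
\end{enumerate}
In particular, every CIS edge-colored complete graph, finite or infinite, is
Gallai.
\end{theorem}

The freedom in the choice of the sets $Z_i$ makes it possible to count void
selections. Many rainbow triangles need not force many void selections.
Indeed, replacing the vertex $c$ in the case $m=n=1$ of
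Proposition~\ref{prop:construction} by a large monochromatic clique, in the
color for which $c$ is omitted by the unique void selection, creates many
rainbow triangles and keeps $f=1$. What does force many void selections is
the number of \emph{colors} on rainbow triangles. For $k\ge3$, let $g(k)$ be
the minimum of $f(\cG)$ over all $d$ and all finite $d$-graphs $\cG$ in
which exactly $k$ colors occur on rainbow triangles. Theorem~\ref{thm:LT}
says precisely that $g(k)\ge1$ for all $k$. We determine the order of
magnitude of $g(k)$.

\begin{theorem}\label{thm:count}
For every $k\ge3$,
\[
  2^{(k-13)/2}\le g(k)\le
  2^{\lceil k/2\rceil-1}+2^{\lfloor k/2\rfloor-1}-2<2^{(k+1)/2}.
\]
Moreover, $g(3)=1$ and $g(4)=2$.
\end{theorem}

Several ingredients come from earlier work. Lemma~\ref{lem:restriction} is
the restriction lemma of \cite[Lemma~2.1]{LT}, applied to all colors at
once. The vertices $x$ and $y$ in Section~\ref{sec:local} are the settling
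vertices of \cite[Section~4.2]{ABG}, which are also used in \cite{LT}. The
new step in Theorem~\ref{thm:local} is to make the restriction maximal
subject to keeping the given triangle. After that, one further selection
finishes the proof, and no induction is needed. For
Theorem~\ref{thm:count} we also use the standard halving argument for
witness sets (see \cite{KLRS}) and a theorem of Bondy \cite{Bondy} on
multipartite tournaments. We do not use Theorem~\ref{thm:LT}.

Section~\ref{sec:restriction} contains the restriction lemmas, and
Section~\ref{sec:local} proves Theorem~\ref{thm:local}.
Section~\ref{sec:ladders} shows that having few void selections forces a
long, nearly transitive configuration, which we call a ladder.
Section~\ref{sec:lower} shows that a long ladder in turn forces many void
selections. Section~\ref{sec:sharp} gives the matching construction and
treats graphs with a single void selection.

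\section{The restriction lemmas}\label{sec:restriction}

By Zorn's lemma, every $i$-stable set extends to a maximal one. We use this
fact without comment, together with the following observation. If $v$ is a
common vertex of a selection $T$ and $w$ is missing from some $T_i$, then
$w\ne v$ and
\begin{equation}\label{eq:color}
  \varphi(vw)\in\{i:w\notin T_i\}.
\end{equation}
For $A\subseteq V$, the coloring induced on $A$ is denoted by $\cG[A]$.

\begin{lemma}\label{lem:restriction}
Let $Z_i$ be an $i$-stable set for each color $i$, and put
$A=V\setminus\bigcup_iN_i(Z_i)$. If $(J_i)$ is a void selection of $\cG[A]$,
then $\cG$ has a void selection $T$ with $Z_i\subseteq T_i$ and
$T_i\cap A=J_i$ for all $i$.
\end{lemma}

\begin{proof}
Since $J_i$ avoids $N_i(Z_i)$, the set $Z_i\cup J_i$ is $i$-stable. Extend it
to a maximal $i$-stable set $T_i$. The maximality of $J_i$ in $A$ gives
$T_i\cap A=J_i$. A common vertex of $T$ would avoid every $N_i(Z_i)$, so it
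would lie in $A$ and hence in every $J_i$. Thus $T$ is void.
\end{proof}

\begin{lemma}\label{lem:reduced}
Let $\Delta$ be a rainbow triangle. For each color $i$, let $Z_i$ be maximal
among the $i$-stable subsets of $V\setminus N_i(\Delta)$, and put
$A=V\setminus\bigcup_iN_i(Z_i)$. Then
\begin{enumerate}
\item[(a)] $\Delta\subseteq A$;
\item[(b)] a vertex of $A\setminus N_i(\Delta)$ lies on no edge of color $i$
in $\cG[A]$;
\item[(c)] $\cG[A]$ uses only the three colors of $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
No edge of color $i$ joins $Z_i$ to $\Delta$, which gives (a). If
$v\in A\setminus N_i(\Delta)$, then $Z_i\cup\{v\}$ is an $i$-stable subset of
$V\setminus N_i(\Delta)$. Hence $v\in Z_i$, and $N_i(v)$ is disjoint from
$A$. This proves (b). If $i$ does not occur on $\Delta$, then (b) applies to
the three vertices of $\Delta$ and gives $A\cap N_i(\Delta)=\varnothing$. So
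(b) applies to every vertex of $A$, and (c) follows.
\end{proof}

\section{The local theorem}\label{sec:local}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Write $\Delta=\{a,b,c\}$ with $\varphi(ab)=1$, $\varphi(bc)=2$, and
$\varphi(ca)=3$. Enlarge each $Z_i$ to a maximal $i$-stable subset of
$V\setminus N_i(\Delta)$, and let $A$ be as in Lemma~\ref{lem:reduced}. For
$i\notin\{1,2,3\}$, the only maximal $i$-stable set of $\cG[A]$ is $A$. By
Lemma~\ref{lem:restriction}, it suffices to find maximal stable sets
$J_1,J_2,J_3$ of colors $1,2,3$ in $\cG[A]$ that have empty intersection and
satisfy condition (3). We make three attempts, all inside $\cG[A]$.

In the first attempt, choose
\[
  J_1\supseteq\{b,c\},\qquad J_2\supseteq\{c,a\},\qquad J_3\supseteq\{a,b\}.
\]
If these sets have a common vertex $x$, then \eqref{eq:color} gives
\[
  \varphi(xa)=1,\qquad\varphi(xb)=2,\qquad\varphi(xc)=3.
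\]
In the second attempt, choose
\[
  J_1\supseteq\{a,c\},\qquad J_2\supseteq\{a,b\},\qquad J_3\supseteq\{b,c\}.
\]
If these sets have a common vertex $y$, then
\[
  \varphi(ya)=3,\qquad\varphi(yb)=1,\qquad\varphi(yc)=2.
\]

Suppose that both attempts fail. Then $x\ne y$. The nine edge colors listed
so far are invariant under rotating $(a,b,c)$ and $(1,2,3)$ simultaneously,
so we may assume $\varphi(xy)\ne3$. In the third attempt, choose
\[
  J_1\supseteq\{a,c,y\},\qquad J_2\supseteq\{a,c,x\},\qquad
  J_3\supseteq\{x,y\}.
\]
The three prescribed sets are stable in their respective colors. We have
$b,x\notin J_1$, because both are joined to $a$ in color $1$. Similarly,
$y\notin J_2$ and $a,c\notin J_3$.

Suppose that $z\in J_1\cap J_2\cap J_3$. Then $z\notin\{a,b,c,x,y\}$, and
\eqref{eq:color} gives
\[
  \varphi(za)=\varphi(zc)=3,\qquad\varphi(zx)=1,\qquad\varphi(zy)=2.
\]
Thus $z$ lies on edges of colors $1$ and $2$ in $\cG[A]$. By
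Lemma~\ref{lem:reduced}(b), both colors occur on edges from $z$ to $\Delta$.
But $za$ and $zc$ have color $3$, so the single edge $zb$ would need both
colors. Hence the third attempt succeeds.
\end{proof}

\begin{remark}\label{rem:two}
If the first two attempts fail, then $\cG$ has at least two void selections.
Indeed, two of the colors $1,2,3$ differ from $\varphi(xy)$, and either can
play the role of color $3$ in the third attempt. The resulting selections
differ, since that color is the only one for which $|T_i\cap\Delta|<2$.
\end{remark}

\begin{remark}
In condition (3), two colors cannot be replaced by three. Consider the
$3$-graph on $\{a,b,c,x,y\}$ with the nine edge colors above and
$\varphi(xy)=1$. Suppose that each $T_i$ contains two vertices of $\Delta$.
Then either a vertex of $\Delta$ is common to all three sets, or $T$ is as in
one of the first two attempts, and then $x$ or $y$ is common.
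\end{remark}

\begin{corollary}\label{cor:product}
Let $\Delta$ be a rainbow triangle, and let $m_i$ be the number of maximal
stable sets of $G_i-N_i(\Delta)$. Then $f(\cG)\ge\prod_im_i$. In particular,
if $G_i-N_i(\Delta)$ has an edge for $t$ colors $i$, then $f(\cG)\ge2^t$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:local} to each choice of maximal stable sets $Z_i$ of
the graphs $G_i-N_i(\Delta)$. The resulting void selection determines the
choice, because $T_i\setminus N_i(\Delta)=Z_i$.
\end{proof}

\section{Isolated selections and ladders}\label{sec:ladders}

From now on, $\cG$ is a finite $d$-graph and $f=f(\cG)$. A void selection $S$
is \emph{isolated on} a set $I$ of colors if no other void selection agrees
with $S$ in every color outside $I$.

\begin{lemma}\label{lem:halving}
Let $T$ be a void selection and $F$ a set of colors. Then some void
selection $S$ agrees with $T$ outside $F$ and is isolated on a set
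$I\subseteq F$ with $|I|\ge|F|-\log f$.
\end{lemma}

\begin{proof}
Start with the family of all void selections that agree with $T$ outside
$F$. While it has at least two members, pick a color in which two members
differ, and keep only the members taking a least frequent value in that
color. Each step keeps at most half of the family, so after at most $\log f$
steps a single selection $S$ remains. Let $I$ consist of the colors of $F$
that were never picked.
\end{proof}

For the rest of this section, fix a void selection $S$ that is isolated on a
nonempty set $I$ of colors, each of which occurs on some edge. For $i\in I$
put
\[
  O_i=V\setminus S_i,\qquad K_i=\bigcap_{j\ne i}S_j,
  \qquad\text{and let}\qquad W=\bigcap_{j\notin I}S_j,
\]
with $W=V$ if $I=[d]$. As $S$ is void, $K_i\subseteq O_i\cap W$. In
particular, the sets $K_i$ are pairwise disjoint.

\begin{lemma}\label{lem:isolated}
Let $i\in I$.
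\begin{enumerate}
\item[(a)] $K_i\ne\varnothing$, and $N_i(v)=O_i$ for every vertex $v$ that is
joined in color $i$ to all of $K_i$.
\item[(b)] For $j\in I\setminus\{i\}$, every edge between $K_i$ and $K_j$ has
color $i$ or $j$.
\item[(c)] $O_i\subseteq N_i(\Delta)$ for every rainbow triangle
$\Delta\subseteq W$.
\end{enumerate}
\end{lemma}

\begin{proof}
By isolation, every maximal $i$-stable set other than $S_i$ meets $K_i$.
Such a set exists because $G_i$ has an edge, so $K_i\ne\varnothing$. If $v$
is joined in color $i$ to all of $K_i$, then $S_i$ is the only maximal
$i$-stable set containing $v$. Hence $S_i=V\setminus N_i(v)$, proving (a).
Part (b) holds because $K_i\cup K_j\subseteq S_l$ for all $l\notin\{i,j\}$.

For (c), suppose that $v\in O_i\setminus N_i(\Delta)$. For $j\notin I$ the
$j$-stable set $S_j$ contains $\Delta$, so it avoids $N_j(\Delta)$. Apply
Theorem~\ref{thm:local} with $Z_i=\{v\}$, with $Z_j=S_j$ for $j\notin I$, and
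with the remaining sets empty. We obtain a void selection that agrees with
$S$ outside $I$ and differs from it in color $i$, a contradiction.
\end{proof}

By Lemma~\ref{lem:isolated}(b), we obtain a multipartite tournament $D$ with
parts $K_i$, $i\in I$, by directing $u\to v$ whenever $u\in K_i$,
$v\in K_j$, $i\ne j$, and $\varphi(uv)=i$. A directed triangle of $D$ is a
rainbow triangle in $W$, and its colors are the indices of its three parts.

\begin{lemma}\label{lem:sink}
Let $\Delta$ be a directed triangle of $D$, and let $u$ be a vertex of $D$
whose part is disjoint from $\Delta$. Then $u\to v$ for all $v\in\Delta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:isolated}(c), $u$ has an out-neighbor in $\Delta$. Suppose
that it also has an in-neighbor there. Then some arc $a\to b$ of
$\Delta=\{a,b,c\}$ satisfies $u\to a$ and $b\to u$. Rename the colors so that
$a\in K_1$, $b\in K_2$, $c\in K_3$, and $u\in K_4$. Thus
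\[
  \varphi(ab)=1,\qquad\varphi(bc)=\varphi(bu)=2,\qquad
  \varphi(ca)=3,\qquad\varphi(ua)=4.
\]
These relations are symmetric under exchanging $(c,3)$ with $(u,4)$, so we
may assume $\varphi(cu)=3$. Choose a selection $T$ with
\[
  T_1\supseteq\{a,c\},\qquad T_2\supseteq\{a,b\},\qquad
  T_4\supseteq\{b,c,u\},
\]
and $T_j=S_j$ for all other $j$. It differs from $S$, since
$a\in T_1\setminus S_1$. By isolation it has a common vertex $y$, which lies
in $W$.

The vertex $a$ is missing only from $T_4$, the vertex $b$ only from $T_1$,
and $c$ only from $T_2$ and $T_3$. By \eqref{eq:color},
\[
  \varphi(ya)=4,\qquad\varphi(yb)=1,\qquad\varphi(yc)\in\{2,3\}.
\]
Since $a\in S_4$ and $b\in S_1$, we get $y\in O_4\cap O_1$. If
$\varphi(yc)=2$, then $\{y,a,c\}$ is a rainbow triangle without color $1$.
If $\varphi(yc)=3$, then $\{y,b,c\}$ is a rainbow triangle without color $4$.
Both cases contradict Lemma~\ref{lem:isolated}(c) at the vertex $y$.
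\end{proof}

The next definition records the part of this structure that we need. It does
not refer to a particular void selection.

\begin{definition}\label{def:ladder}
A \emph{ladder of length $s$} consists of $s$ distinct colors, renamed
$1,\dots,s$, maximal $j$-stable sets $S_j$ with complements
$O_j=V\setminus S_j$, vertices $u_j\in O_j$ for $j\in[s]$, and an \emph{end
vertex} $z$, such that
\begin{enumerate}
\item[(L1)] $N_j(z)=O_j$ for all $j\in[s]$;
\item[(L2)] $\varphi(u_iu_j)\in\{i,j\}$ for all distinct $i,j\in[s]$;
\item[(L3)] $N_i(u_j)=O_i$ whenever $i+2\le j\le s$.
\end{enumerate}
\end{definition}

By (L1), the sets $O_j$ of a ladder are pairwise disjoint. In other words,
$O_j\subseteq S_i$ for $i\ne j$.

\begin{lemma}\label{lem:ladder}
There is a ladder of length at least $|I|-3$ whose colors lie in $I$, whose
stable sets are the corresponding members of $S$, and whose end vertex lies
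in $W$.
\end{lemma}

\begin{proof}
We use Bondy's theorem \cite{Bondy} that a strongly connected multipartite
tournament with at least three nonempty parts contains a directed triangle.

We first find a set $I_0\subseteq I$ with $|I_0|\le3$ and a vertex $z$ of $D$
with two properties. Every vertex of $K_j$ sends an arc to $z$ for
$j\in I\setminus I_0$, and the subdigraph $D'$ induced by these parts $K_j$
has no directed triangle.

If $D$ has a directed triangle $\Delta$, let $I_0$ be its set of colors and
take $z\in\Delta$. Lemma~\ref{lem:sink} gives the first property. It also
gives the second, because $z$ would have to send an arc to each vertex of a
directed triangle in $D'$. If $D$ has no directed triangle, take $z$ in a
strong component that no arc leaves, and let $I_0$ index the parts meeting
that component. Both properties hold, and $|I_0|\le2$ by Bondy's theorem.

Order the strong components of $D'$ so that all arcs between components go
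forward. For $j\in I\setminus I_0$, choose $u_j\in K_j$ in the last component
that meets $K_j$. Rename these colors $1,\dots,s$ in the order of the
components containing the $u_j$, breaking ties arbitrarily. By Bondy's
theorem, each component contains at most two of the $u_j$. So if $j\ge i+2$,
then $u_j$ lies in a strictly later component than every vertex of $K_i$,
and all of $K_i$ is joined to $u_j$ in color $i$. Now (L1) and (L3) follow
from Lemma~\ref{lem:isolated}(a), and (L2) follows from
Lemma~\ref{lem:isolated}(b).
\end{proof}

\section{The lower bound}\label{sec:lower}

In the next three lemmas we fix a ladder of length $s$, with the notation of
Definition~\ref{def:ladder}. Note that any maximal $e$-stable set
$T_e\ne S_e$ meets $O_e$. By (L1) and (L3), it therefore contains neither $z$
nor any $u_j$ with $j\ge e+2$.

\begin{lemma}\label{lem:cube}
Let $e\in[s]$, and let $T_e\ne S_e$ be a maximal $e$-stable set. Suppose that
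$r\in T_e\cap S_h$ and $\varphi(ru_h)=h$ for some $h$ with $e+2\le h\le s$.
Then $\log f\ge s-e-3$.
\end{lemma}

\begin{proof}
Let $F=\{j:e+2\le j\le s,\ r\in S_j\}$. Then $h\in F$, and $|F|\ge s-e-2$
because $r$ lies in at most one $O_j$. For each $P\subseteq F$ containing
$h$, put $P'=\{j\in P:\varphi(ru_j)=j\}$, and choose a selection $R$ with
\begin{align*}
  R_e&=T_e,\\
  R_j&=S_j&&\text{for }j\in F\setminus P,\\
  R_j&\supseteq\{u_j,r\}&&\text{for }j\in P\setminus P',\\
  R_j&\supseteq\{u_j\}&&\text{for }j\in P',\\
  R_i&\supseteq\{r\}\cup\{u_j:j\in P'\}&&\text{for }i\notin F\cup\{e\}.
\end{align*}
The last line can be satisfied because, by (L2), all edges within that set
have colors in $P'$.

Suppose that $R$ has a common vertex $v$. The vertex $r$ is missing exactly
from the sets $R_j$ with $j\in P'$, and $h\in P'$. By \eqref{eq:color},
$\varphi(vr)=j$ for some $j\in P'$. Since $r\in S_j$, we have $v\in O_j$.
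Next, $u_j$ is missing from $R_e$, while it belongs to $R_j$ and to every
$R_i$ with $i\notin F\cup\{e\}$. So $v\ne u_j$, and $\varphi(vu_j)$ is a
ladder color $i\ne j$. This is impossible, as $v,u_j\in O_j\subseteq S_i$.

Hence $R$ is void. It determines $P$, because $P=\{j\in F:u_j\in R_j\}$.
Therefore $f\ge2^{|F|-1}\ge2^{s-e-3}$.
\end{proof}

\begin{lemma}\label{lem:spread}
If some void selection $T$ has $T_e\ne S_e$, where $e\in[s]$, then
$\log f\ge s-e-5$.
\end{lemma}

\begin{proof}
Suppose that $\log f<s-e-5$, and apply Lemma~\ref{lem:halving} to $T$ and
$F=\{e+2,\dots,s\}$. We obtain a void selection $S'$ with $S'_e=T_e$ that is
isolated on a set $I'\subseteq F$ with $|I'|\ge s-e-1-\log f>4$. Each color
$j\in I'$ occurs on the edge $u_jz$. So Lemma~\ref{lem:ladder}, applied to
$S'$ and $I'$, gives a second ladder of length at least two. Its end vertex
$r$ lies in $T_e$ and satisfies $N_h(r)=V\setminus S'_h$ for at least two
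colors $h\in F$.

Since $z\notin T_e$, we have $r\ne z$, and we may choose such a color $h$
different from $\varphi(rz)$. Then $r\in S_h$ by (L1), so
$S_h\subseteq V\setminus N_h(r)=S'_h$. By maximality, $S_h=S'_h$. Hence
$N_h(r)=O_h$, and in particular $\varphi(ru_h)=h$. Lemma~\ref{lem:cube} now
gives $\log f\ge s-e-3$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:long}
If color $1$ of the ladder occurs on a rainbow triangle, then
$\log f\ge s-10$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:local} gives $f\ge1$, so we may assume $s\ge11$. By
Lemma~\ref{lem:spread}, we may also assume that every void selection $T$
satisfies $T_e=S_e$ for all $e\le5$. It follows that
\begin{equation}\label{eq:fixed}
  O_e\subseteq N_e(\Delta)\qquad
  \text{for every $e\le5$ and every rainbow triangle $\Delta$},
\end{equation}
since Theorem~\ref{thm:local} would place any vertex of
$O_e\setminus N_e(\Delta)$ in the $e$-th set of a void selection.

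Let $\Delta=\{p,q,r\}$ be a rainbow triangle with $\varphi(pq)=1$,
$\varphi(qr)=\alpha$, and $\varphi(pr)=\beta$. As $S_1$ is $1$-stable, we may
label the vertices so that $p\in O_1$. Choose $j\in\{3,4,5\}$ with
$q,r\notin O_j$. Then $\Delta\subseteq S_j$, so $j\notin\{1,\alpha,\beta\}$
and $u_j\notin\Delta$. By (L3), $\varphi(pu_j)=1$. By \eqref{eq:fixed},
therefore, $u_j$ is joined in color $j$ to $q$ or to $r$.

If $\varphi(ru_j)=j$, extend $\{p,r\}$ to a maximal $1$-stable set, which
differs from $S_1$. Lemma~\ref{lem:cube} with $e=1$ and $h=j$ gives
$\log f\ge s-4$.

Assume now that $\varphi(ru_j)\ne j$, so that $\varphi(qu_j)=j$. Choose a
selection $T$ with
\[
  T_j\supseteq\{u_j,p,r\},\qquad T_\alpha\supseteq\{p,q\},\qquad
  T_1\supseteq\{q,r\},\qquad T_\beta\supseteq\{q,r\},
\]
and $T_i\supseteq\Delta$ for all other $i$. Since $T_j\ne S_j$, it has a
common vertex $v$. The vertex $q$ is missing only from $T_j$, the vertex $r$
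only from $T_\alpha$, and $p$ only from $T_1$ and $T_\beta$. By
\eqref{eq:color},
\[
  \varphi(vq)=j,\qquad\varphi(vr)=\alpha,\qquad\varphi(vp)\in\{1,\beta\}.
\]
In particular, $v\in O_j$. If $\varphi(vp)=1$, then $\{p,v,r\}$ is a rainbow
triangle without color $j$, contrary to \eqref{eq:fixed} at the vertex $v$.
Hence $\varphi(vp)=\beta$.

Put $l=j+2\le7$ and $\Delta'=\{p,v,u_l\}$. By (L3), $\varphi(pu_l)=1$ and
$\varphi(vu_l)=j$, so $\Delta'$ is rainbow. Let $l+2\le i\le s$. By (L1) and
(L3), both $z$ and $u_i$ are joined to $p$, $v$, $u_l$ in the colors $1$,
$j$, $l$, respectively. Thus $u_iz$ is an edge of $G_i-N_i(\Delta')$.
Corollary~\ref{cor:product} gives $\log f\ge s-l-1\ge s-8$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:count}]
Let $F$ be the set of the $k$ colors that occur on rainbow triangles of
$\cG$. By Theorem~\ref{thm:local} and Lemma~\ref{lem:halving}, some void
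selection is isolated on a set $I\subseteq F$ with $|I|\ge k-\log f$. If
$|I|\le3$, then $\log f\ge k-3$ and we are done. Otherwise
Lemma~\ref{lem:ladder} gives a ladder of length $s\ge|I|-3\ge1$ with all its
colors in $F$. By Lemma~\ref{lem:long},
\[
  \log f\ge s-10\ge k-\log f-13,
\]
and so $f\ge2^{(k-13)/2}$.
\end{proof}

\section{Sharpness and consequences}\label{sec:sharp}

The following construction joins two transitive pieces by one extra color
and lets them share their last vertex. Its smallest case is a rainbow
triangle with one settling vertex in the sense of \cite{ABG}.

\begin{proposition}\label{prop:construction}
For all $m,n\ge1$ there is a finite $(m+n+1)$-graph in which every color
occurs on a rainbow triangle and which has exactly $2^m+2^{n-1}-2$ void
selections.
\end{proposition}

\begin{proof}
Let $V=U\cup U'\cup\{c\}$, where $U=\{u_1,\dots,u_m,y\}$ and
$U'=\{w_1,\dots,w_n\}$. Color the edges as follows:
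\begin{itemize}
\item all edges between $U$ and $U'$ have color $\gamma$;
\item the edges from $u_i$ to $u_{i+1},\dots,u_m,y,c$ have color $\alpha_i$;
\item the edges from $w_j$ to $w_{j+1},\dots,w_n,c$ have color $\beta_j$;
\item the edge $yc$ has color $\beta_n$.
\end{itemize}
The triangles $\{u_i,w_j,c\}$ are rainbow and together use every color.

Apart from isolated vertices, each chromatic component is a complete
bipartite graph, so it has exactly two maximal stable sets. A selection $T$
is therefore given by the choice of $T_\gamma$, which is $U\cup\{c\}$ or
$U'\cup\{c\}$, together with two arbitrary sets
\[
  P=\{i\in[m]:u_i\in T_{\alpha_i}\},\qquad
  Q=\{j\in[n]:w_j\in T_{\beta_j}\}.
\]
The vertex $c$ is common if and only if $P=Q=\varnothing$.

Let $T_\gamma=U\cup\{c\}$. If $P\ne\varnothing$, then $u_{\min P}$ is common.
If $P=\varnothing$, then no $u_i$ is common, and $y$ is common exactly when
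$n\in Q$. So $T$ is void exactly when $P=\varnothing$ and $Q$ is a nonempty
subset of $[n-1]$. There are $2^{n-1}-1$ such selections.

Let $T_\gamma=U'\cup\{c\}$. If $Q\ne\varnothing$, then $w_{\min Q}$ is
common, and otherwise no $w_j$ is. So $T$ is void exactly when
$Q=\varnothing$ and $P\ne\varnothing$. There are $2^m-1$ such selections.
\end{proof}

Taking $m=\lceil k/2\rceil-1$ and $n=\lfloor k/2\rfloor$ proves the upper
bound in Theorem~\ref{thm:count}. In particular, $g(3)=1$ and $g(4)\le2$. The
next statement gives $g(4)\ge2$ and completes the proof of that theorem.

\begin{proposition}\label{prop:almost}
If a finite $d$-graph has exactly one void selection, then all its rainbow
triangles have the same three colors.
\end{proposition}

\begin{proof}
The void selection $S$ is isolated on the set of all colors that occur on
edges. Let $D$ be the multipartite tournament of Section~\ref{sec:ladders},
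and let $\Delta$ be a rainbow triangle. By Remark~\ref{rem:two}, $S$ arises
from the first or second attempt in the proof of Theorem~\ref{thm:local}.
In either case the vertices of $\Delta$ lie in the three parts $K_i$ indexed
by its colors, one in each. As $\Delta$ is rainbow, it is a directed triangle
of $D$.

If two rainbow triangles had different sets of colors, each would contain a
vertex whose part is disjoint from the other triangle. By
Lemma~\ref{lem:sink}, each of these two vertices would send an arc to the
other, which is impossible.
\end{proof}

The lower and upper bounds in Theorem~\ref{thm:count} differ by a factor of
less than $2^7$. We have not determined the exact value of $g(k)$ for
$k\ge5$, and we leave open whether Proposition~\ref{prop:construction} is
optimal for every $k$.

\begin{thebibliography}{9}

\bibitem{ABG}
D.~V. Andrade, E.~Boros, and V.~Gurvich,
\emph{On graphs whose maximal cliques and stable sets intersect},
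in: Optimization Problems in Graph Theory,
Springer Optim. Appl. \textbf{139}, Springer, 2018.

\bibitem{Bondy}
J.~A. Bondy,
\emph{Diconnected orientations and a conjecture of Las Vergnas},
J. London Math. Soc. (2) \textbf{14} (1976), 277--282.

\bibitem{Gur78}
V.~Gurvich, Ph.D. thesis, Moscow, 1978 (in Russian).

\bibitem{GN}
V.~Gurvich and M.~Naumova,
\emph{On Gallai $d$-colored circulants},
arXiv:2611.03695, 2026.

\bibitem{KLRS}
E.~Kushilevitz, N.~Linial, Y.~Rabinovich, and M.~Saks,
\emph{Witness sets for families of binary vectors},
J. Combin. Theory Ser. A \textbf{73} (1996), 376--380.

\bibitem{LT}
Y.~Liu and Q.~Tang,
\emph{The $\Delta$-conjecture for CIS $d$-graphs},
arXiv:2608.08799, 2026.

\bibitem{TYZ}
R.~Tao, M.~Yang, and W.~Zang,
\emph{How difficult is it to recognize CIS graphs?},
arXiv:2608.11289, 2026.

\bibitem{WZZ}
Y.~Wu, W.~Zang, and C.-Q. Zhang,
\emph{A characterization of almost CIS graphs},
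SIAM J. Discrete Math. \textbf{23} (2009), 749--753.

\end{thebibliography}

\end{document}
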